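\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Factorizing $r$-graphs with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-graph is an $r$-regular multigraph in which at least $r$ edges leave every odd set of vertices.
A conjecture going back to Thomassen says that if $r=r_1+\cdots+r_m$, where each $r_i\ge 2$, then the edges of
such a graph can be partitioned into spanning regular subgraphs of degrees $r_1,\ldots,r_m$.
This was known when $r$ is divisible by three. We prove it for every $r\ge 300$, and for every $r$ divisible by four.
We also show that it is enough for $2r/3+7\sqrt r$ edges to leave every odd set.
\end{abstract}

\section{Introduction}

All graphs here are finite, and loops and parallel edges are permitted. For a set $X$ of vertices of a graph $G$, let
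$\delta(X)=\delta_G(X)$ be the set of edges with exactly one end in $X$. Let $r,\lambda\ge 1$ be integers. We call $G$ an
{\em $(r,\lambda)$-graph} if it is $r$-regular and $|\delta(X)|\ge\lambda$ whenever $|X|$ is odd. (Thus $|V(G)|$ is even.)
An $(r,r)$-graph is called an {\em $r$-graph}. A {\em $k$-factor} is a spanning $k$-regular subgraph.
Let us say an $r$-regular graph is {\em freely factorable} if, for all integers $r_1,\ldots,r_m\ge 2$ with sum $r$, its edges
can be partitioned into an $r_1$-factor, an $r_2$-factor, \ldots, and an $r_m$-factor.

Our subject is a conjecture of Thomassen~\cite{thomassen} on factors of prescribed degrees
(see also \cite{cfs,hasanvand}, whose accounts of \cite{thomassen} we follow).
We state it with a hypothesis on odd sets only, so that it includes the statement for $r$-edge-connected $r$-regular graphs of even order.

\begin{thm}\label{conj}
{\bf Conjecture.} Every $r$-graph is freely factorable.
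\end{thm}

The condition $r_i\ge 2$ cannot be omitted. Rizzi~\cite{rizzi} constructed, for every $r\ge 4$, an $r$-graph with no two disjoint perfect matchings,
and even $r$-edge-connected $r$-graphs need not have $r-2$ disjoint perfect matchings~\cite{mmsw,ms}.
The following parts of \ref{conj} are known.
\begin{itemize}
\item If every $r_i$ is even, the partition exists by Petersen's theorem~\cite{petersen} that a regular graph of even degree is a disjoint union of $2$-factors.
\item If $r$ is a multiple of three, the conjecture was proved by Thomassen~\cite{thomassen} for odd $r$, and by Hasanvand~\cite{hasanvand} in general.
\item More generally, the partition exists if $r$ has an odd divisor $p\ge 3$ such that every $r_i\ge p-1$~\cite{hasanvand}.
\item For large dense graphs, the conjecture was proved by Chen, Folz and Shan~\cite{cfs}.
\end{itemize}
The proofs in \cite{hasanvand,thomassen} begin by dividing the graph into factors of equal degree, and so they depend on the divisors of $r$.
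Our main result needs no divisor when $r$ is large.

\begin{thm}\label{main}
If $r\ge 300$, or if $r$ is divisible by four, then every $r$-graph is freely factorable.
\end{thm}

This does not prove all of \ref{conj}, but it leaves only finitely many values of $r$. The smallest one that we cannot handle is $r=10$.
(For $r=5,7$ at most one $r_i$ is odd, and it is enough to delete a perfect matching and apply Petersen's theorem.)
For large $r$ the same proof works with considerably less connectivity:

\begin{thm}\label{weaker}
If $\lambda\ge 2r/3+7\sqrt r$, then every $(r,\lambda)$-graph is freely factorable.
\end{thm}

The difficulty is to delete a $2$-factor or a $4$-factor, making the degree a multiple of three, without deleting too much of any odd cut.
To do so we look for a spanning subgraph, not necessarily regular, that can be divided into several parts all with the same degree at each vertex.
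Suitably weighted, one of the parts can then stand in for all of them while we choose the factor to be deleted, and the other parts are left untouched.
The only recent result that we use is a theorem of Jafari~\cite{jafari} on orientations, stated in \ref{jafari}.

\section{Frames}

We identify spanning subgraphs with their edge sets, and ``disjoint'' subgraphs are edge-disjoint. The subgraph induced on $X$ is $G[X]$.
A loop contributes two to the degree $\deg_G(v)$ of its end.
If $H$ is oriented, $\deg_H^+(v)$ and $\deg_H^-(v)$ are the outdegree and indegree of $v$ (a loop contributes one to each), and
$$\partial_H(v)=\deg_H^+(v)-\deg_H^-(v).$$
Throughout, $r\ge 2$, and we write
$$r=3j+h,\qquad\mbox{where $j\ge 0$ is an integer and $h\in\{0,2,4\}$.}$$
Only one partition of $r$ needs to be considered.

\begin{thm}\label{finest}
Every $r$-regular graph with $j$ disjoint $3$-factors is freely factorable.
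\end{thm}
\Proof
Let $r_1,\ldots,r_m\ge 2$ have sum $r$, and let $j_0$ of them be odd. Then $3j_0\le r<3j+6$, and $j_0,r,j$ have the same parity; so $j_0\le j$.
Assign one of the $3$-factors to each odd $r_i$. The unassigned edges form a regular graph of even degree, which is a disjoint union of $2$-factors by Petersen's theorem.
We distribute these $2$-factors so as to make the $i$th degree equal to $r_i$ for each $i$. This proves \ref{finest}.~\bbox

Let $d,k\ge 2$ be integers. A {\em $(d,k)$-frame} in $G$ is a spanning subgraph $H$, together with an orientation, such that for every vertex $v$,
\begin{itemize}
\item $\deg_H(v)\equiv dk \pmod{2d}$; and
\item $\partial_H(v)\equiv dk\pmod{2dk}$.
\end{itemize}
Adding these congruences modulo $2d$ shows that $d$ divides $\deg_H^+(v)$, and hence also $\deg_H^-(v)$.
The proof has two halves, as follows; the first is proved in section 4 and the second in section 5.

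\begin{thm}\label{exists}
Let $d,k\ge 2$ and $\lambda\ge 2(dk+5d-1)$. Then every $(r,\lambda)$-graph has a $(d,k)$-frame.
\end{thm}

\begin{thm}\label{use}
Let $d,k\ge 2$, with $8d\le r$ and $(d-1)k\ge j-1$. Then every $r$-regular graph with a $(d,k)$-frame has $j$ disjoint $3$-factors.
\end{thm}

Let us see what follows from them.

\begin{thm}\label{large}
If $r\ge 300$ and $r$ is not divisible by three, then every $r$-graph is freely factorable.
\end{thm}
\Proof
Let $d=5$ and $k=\lfloor (r-48)/10\rfloor$. Then $2(dk+5d-1)=10k+48\le r$, and $8d\le r$. Since $k\ge 25$, we have $r\le 10k+57\le 12k+7$.
Since $h\ge 2$, it follows that $3j\le 12k+5$, and so $j-1\le 4k$. The result follows from \ref{exists}, \ref{use} and \ref{finest}. This proves \ref{large}.~\bbox

\noindent{\bf Proof of \ref{weaker}.\ \ }
We may assume that the graph has a vertex, and so $r\ge\lambda\ge 2r/3+7\sqrt r$. Hence $\sqrt r\ge 21$. Let
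$$d=\lceil \sqrt r/4\rceil+1,\qquad k=\left\lceil \frac{r}{3(d-1)}\right\rceil.$$
Then $2\le d<\sqrt r/4+2$ and $2\le k<4\sqrt r/3+1$. In particular $8d\le r$. Also $j\le r/3\le (d-1)k<r/3+d-1$, and therefore
$$2(dk+5d-1)<2(r/3+k+6d-2)<2r/3+17\sqrt r/3+22\le\lambda.$$
Again the result follows from \ref{exists}, \ref{use} and \ref{finest}. This proves \ref{weaker}.~\bbox

To finish the proof of \ref{main} it will remain to treat multiples of three and of four, which we do in section 6.

\section{Splitting off an even set}

An $(r,\lambda)$-graph may have very small cuts with even sides, so it need not have many disjoint spanning trees. But some part of it does.
We will remove that part, apply induction to the remainder, and then extend the solution over the part removed.
(Lov\'asz, Thomassen, Wu and Zhang~\cite{ltwz} deal with small even cuts in a similar spirit.)

An edge {\em crosses} a partition $\mathcal P$ of the vertex set if its ends are in different parts.
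By the theorem of Nash-Williams~\cite{nw} and Tutte~\cite{tuttetrees}, a graph has $t$ disjoint spanning trees if and only if
every partition $\mathcal P$ is crossed by at least $t(|\mathcal P|-1)$ edges.

\begin{thm}\label{piece}
Let $G$ be a non-null $(r,\lambda)$-graph. Then there is a nonempty $X\subseteq V(G)$ such that $|X|$ is even, $|\delta(X)|<\lambda$, and
$G[X]$ has $\lfloor\lambda/2\rfloor$ disjoint spanning trees.
\end{thm}
\Proof
Choose a minimal nonempty set $X$ with $|\delta(X)|<\lambda$; possibly $X=V(G)$. Then $|X|$ is even. Let $\mathcal P$ be a partition of $X$ with at least two parts,
crossed by $c$ edges of $G[X]$. From the minimality of $X$,
$$2c+|\delta(X)|=\sum_{Y\in\mathcal P}|\delta(Y)|\ge\lambda|\mathcal P|,$$
and so $c>\lambda(|\mathcal P|-1)/2$. This proves \ref{piece}.~\bbox

Let $X\subseteq V(G)$. The {\em outer end} of an edge in $\delta(X)$ is its end not in $X$. If $\Pi$ is a partition of $\delta(X)$ into pairs,
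let $G_\Pi$ be obtained from $G$ by deleting $X$ and adding, for each pair in $\Pi$, a new edge joining the outer ends of its two members.
The next lemma is a variant of Zhang's splitting lemma~\cite{zhang}, and is proved by the usual uncrossing argument (see for instance \cite{naserasr}).
What matters for us is that we have some control over the pairs.

\begin{thm}\label{split}
Let $G$ be an $(r,\lambda)$-graph, where $\lambda\equiv r\pmod 2$. Let $X\subseteq V(G)$ with $|X|$ even, and let each edge of $\delta(X)$ be coloured red or blue,
with at least as many red edges as blue. Then there is a partition $\Pi$ of $\delta(X)$ into pairs, none consisting of two blue edges, such that $G_\Pi$ is an $(r,\lambda)$-graph.
\end{thm}
\Proof
Let $T=V(G)\setminus X$; thus $|T|$ and $|\delta(X)|$ are even. Delete the edges of $G[X]$ and identify $X$ to a single vertex $z$.
To {\em split} two edges $zx,zy$ means to replace them by an edge $xy$. We will split pairs one at a time, maintaining that $|\delta(Y)|\ge\lambda$ for every odd
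$Y\subseteq T$. All cuts in this proof are taken in the current graph.

Suppose that some edges remain at $z$. If both colours remain, we say a pair of these edges is {\em eligible} if it has one edge of each colour; and otherwise every pair is eligible.
If we always split eligible pairs, the blue edges never outnumber the red, and so we never split two blue edges. Thus it suffices to show that some eligible pair can be split.

Say $Y\subseteq T$ is {\em tight} if $|Y|$ is odd and $|\delta(Y)|=\lambda$. Splitting $zx,zy$ reduces $|\delta(Y)|$ by two if $x,y\in Y$, and otherwise does not change it.
Every vertex in $T$ has degree $r$, and so $|\delta(Y)|\equiv\lambda\pmod 2$ for odd $Y$. Hence we may split $zx,zy$ unless some tight set contains both $x$ and $y$.
\\
\\
(1) {\em If $Y,Y'$ are tight and some neighbour of $z$ belongs to both, then $Y\cup Y'$ is tight.}
\\
\\
There is an edge between $Y\cap Y'$ and $z$, and so
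$$2\lambda=|\delta(Y)|+|\delta(Y')|\ge|\delta(Y\setminus Y')|+|\delta(Y'\setminus Y)|+2.$$
Hence $Y\setminus Y'$ and $Y'\setminus Y$ are not both odd, and consequently $Y\cap Y'$ and $Y\cup Y'$ are odd. Since
$|\delta(Y\cap Y')|+|\delta(Y\cup Y')|\le 2\lambda$ by submodularity, both these sets are tight. This proves (1).

\bigskip

Suppose that no eligible pair can be split. Choose an eligible pair $zx,zy$, and a maximal tight set $Y$ containing $x,y$. Every other edge $zw$ forms an eligible pair with
one of $zx,zy$, and so some tight set contains $w$ and one of $x,y$. By (1) and the maximality of $Y$, we have $w\in Y$. Thus $Y$ contains every neighbour of $z$.
But then $T\setminus Y$ is odd and $|\delta(T\setminus Y)|=\lambda-\deg(z)<\lambda$, a contradiction. This proves \ref{split}.~\bbox

Suppose that $H'$ is an oriented spanning subgraph of $G_\Pi$. Its {\em lift} is the oriented spanning subgraph of $G$ obtained as follows. We keep the edges of $H'$ that are edges of $G$.
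Each new edge of $H'$, directed from $x$ to $y$ say, arises from a pair $\{xu,vy\}\in\Pi$ with $u,v\in X$; we replace it by these two edges, directed from $x$ to $u$ and from $v$ to $y$.
Every vertex outside $X$ has the same outdegree and indegree in the lift as in $H'$. Moreover, equally many edges of the lift enter and leave $X$.

\section{Finding a frame}

In this section we prove \ref{exists}. We need the following theorem of Jafari~\cite{jafari}.

\begin{thm}\label{jafari}
Let $q\ge 1$, let $G$ have $q$ disjoint spanning trees, and let $p:V(G)\to\mathbb Z$ satisfy $\sum_v p(v)\equiv|E(G)|\pmod q$.
Then $G$ has an orientation with $\deg^+_G(v)\equiv p(v)\pmod q$ for every vertex $v$.
\end{thm}

(Loops make no difference here, since each adds one to $|E(G)|$ and one to an outdegree. Another proof is provided by section 3 of \cite{naserasr},
which yields a fractional orientation whose outdegrees are integers with the required residues; this can be rounded to an orientation by the integrality theorem for flows.)
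We use \ref{jafari} in two ways. The first is to extend orientations.

\begin{thm}\label{extend}
Let $q\ge 1$, let $H$ be a graph, and let $X\subseteq V(H)$ with $|X|$ even. Suppose that $H[X]$ has $q$ disjoint spanning trees, and that $\deg_H(v)\equiv q\pmod 2$ for all $v\in X$.
Let the edges of $\delta_H(X)$ be oriented, with equally many entering and leaving $X$. Then $H[X]$ can be oriented so that $\partial_H(v)\equiv q\pmod{2q}$ for all $v\in X$.
\end{thm}
\Proof
For $v\in X$, let $o(v)$ be the number of edges of $\delta_H(X)$ directed out of $v$, and let $p(v)=(\deg_H(v)+q)/2-o(v)$.
The numbers $o(v)$ sum to $|\delta_H(X)|/2$, and so
$$\sum_{v\in X}p(v)=|E(H[X])|+q|X|/2\equiv|E(H[X])|\pmod q.$$
Orient $H[X]$ as in \ref{jafari}. Then $\partial_H(v)=2\deg^+_H(v)-\deg_H(v)\equiv q\pmod{2q}$ for all $v\in X$. This proves \ref{extend}.~\bbox

The second is to correct degrees. The passage from orientations to degrees in a bipartite subgraph is due to Thomassen~\cite{modk}, and versions for
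graphs with many spanning trees are given by Hasanvand~\cite{modfactors}.

\begin{thm}\label{correct}
Let $m\ge 1$, and let $W$ be a graph with $2m$ disjoint spanning trees. Then there is a partition $(A,B)$ of $V(W)$ with the following property, where $U$ is the set of edges of $W$ between $A$ and $B$.
If $g:V(W)\to\mathbb Z$ satisfies $\sum_{v\in A}g(v)\equiv\sum_{v\in B}g(v)\pmod m$, then there exists $U'\subseteq U$ with $\deg_{U'}(v)\equiv g(v)\pmod m$ for every vertex $v$.
\end{thm}
\Proof
Choose $(A,B)$ with $|U|$ maximum, and let $\mathcal P$ be a partition of $V(W)$. Exchange $A$ and $B$ within each part of $\mathcal P$, independently with probability $1/2$.
This does not affect the edges within parts, and each edge crossing $\mathcal P$ belongs to the new cut with probability $1/2$. From the maximality of $|U|$, it follows that
$U$ contains at least half of the edges crossing $\mathcal P$, and hence at least $m(|\mathcal P|-1)$ of them. Thus $U$ includes $m$ disjoint spanning trees.

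Given $g$, let $p(v)=g(v)$ for $v\in A$, and $p(v)=\deg_U(v)-g(v)$ for $v\in B$. Then $\sum_vp(v)\equiv|U|\pmod m$. Orient $U$ as in \ref{jafari}, and let $U'$ be the set of its edges
directed from $A$ to $B$. This proves \ref{correct}.~\bbox

\noindent{\bf Proof of \ref{exists}.\ \ }
Let $q=dk$, and let $G$ be an $(r,\lambda)$-graph. Since $|\delta(Y)|\equiv r\pmod 2$ for every odd set $Y$, we may assume, increasing $\lambda$ by one if necessary, that $\lambda\equiv r\pmod 2$.
We use induction on $|V(G)|$. The result is trivial for the null graph, so we assume that $G$ is non-null; and hence $r\ge\lambda>2d$.

Let $X$ be as in \ref{piece}, and choose $q+5d-1$ disjoint spanning trees of $G[X]$. Let $W$ be the union of $4d$ of them, and let us call the other $q+d-1$ trees {\em spare}.
Apply \ref{correct} to $W$ with $m=2d$, obtaining a partition $(A,B)$ of $X$ and a set $U$ of edges between $A$ and $B$.
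Colour an edge of $\delta(X)$ red if it has an end in $A$, and blue otherwise. Exchanging $A,B$ if necessary, we may assume that there are at least as many red edges as blue.
Let $\Pi$ be as in \ref{split}. From the inductive hypothesis, $G_\Pi$ has a $(d,k)$-frame; let $H_0$ be its lift.
The vertices outside $X$ satisfy the two congruences in the definition of a frame, and we shall add edges of $G[X]$ to $H_0$ so that the vertices in $X$ do too.

For $J\subseteq E(G)$, let
$$\sigma(J)=\sum_{v\in A}\deg_J(v)-\sum_{v\in B}\deg_J(v).$$
Let $a$ and $b$ be the numbers of edges of $G[A]$ and $G[B]$ respectively, and let $c$ be the number of pairs in $\Pi$ with both edges red. Let $s=(|A|-|B|)/2$, which is an integer since $|X|$ is even.
An edge between $A$ and $B$ contributes nothing to $\sigma$, and nor does a pair with one edge of each colour. Evaluating $\sigma(E(G))$ in two ways, we deduce that
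$$a-b+c=rs.$$
(1) {\em There exists $D\subseteq E(G[A])\cup E(G[B])$ with $|D|\le d-1$, such that $\sigma(J)\equiv 0\pmod{2d}$, where $J=H_0\cup(E(G[X])\setminus(U\cup D))$.}
\\
\\
Each pair in $\Pi$ is either included in $H_0$ or disjoint from it. Let $c'$ be the number of pairs with both edges red that are disjoint from $H_0$; thus $0\le c'\le c$.
If $D$ consists of $a'$ edges of $G[A]$ and $b'$ edges of $G[B]$, then
$$\sigma(J)=2(rs-c'-a'+b').$$
If $s=0$, then $b=a+c\ge c'$, so we may take $a'=0$ and let $b'$ be the remainder when $c'$ is divided by $d$.
If $s<0$, then $b\ge r>d$, so we may take $a'=0$ and choose $b'\in\{0,\ldots,d-1\}$ congruent to $c'-rs$ modulo $d$.
Finally, let $s>0$. Since $2c\le|\delta(X)|<\lambda\le r$, we have $a\ge r-c>r/2>d$; so we may take $b'=0$ and choose $a'\in\{0,\ldots,d-1\}$ congruent to $rs-c'$ modulo $d$.
This proves (1).

\bigskip

Let $D,J$ be as in (1), and for $v\in X$ let $g(v)=q-\deg_J(v)$. Then
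$$\sum_{v\in A}g(v)-\sum_{v\in B}g(v)=2qs-\sigma(J)\equiv 0\pmod{2d}.$$
Choose $U'\subseteq U$ as in \ref{correct}, and let $H=J\cup U'$. Then $\deg_H(v)\equiv q\pmod{2d}$ for every $v\in X$, and $H$ agrees with $H_0$ outside $G[X]$.
The spare trees are disjoint from $U$, and at most $d-1$ of them contain an edge of $D$; so $H[X]$ has $q$ disjoint spanning trees.
By \ref{extend}, the orientation of $H_0$ extends to an orientation of $H$ with $\partial_H(v)\equiv q\pmod{2q}$ for every $v\in X$. Then $H$ is a $(d,k)$-frame. This proves \ref{exists}.~\bbox

\section{From a frame to $3$-factors}

Now we turn to \ref{use}, for which we need three lemmas. The first is the device by which Thomassen~\cite{thomassen} and Hasanvand~\cite{hasanvand} obtain factors from orientations.

\begin{thm}\label{konig}
Let $t\ge 1$, and let $H$ be an oriented graph in which $t$ divides $\partial_H(v)$ for every vertex $v$. Then $E(H)$ can be partitioned into $H_1,\ldots,H_t$ with
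$\partial_{H_i}(v)=\partial_H(v)/t$ for all $i$ and $v$. If $t$ divides every outdegree, we can also arrange that $\deg_{H_i}(v)=\deg_H(v)/t$ for all $i$ and $v$.
\end{thm}
\Proof
At each vertex whose outdegree is not divisible by $t$, add loops until it is. Now all outdegrees and indegrees are divisible by $t$.
At each vertex, divide the tails of edges into groups of size $t$, and do the same for the heads. Regarding the groups as vertices, we obtain a $t$-regular bipartite graph, which
is a disjoint union of $t$ perfect matchings by K\H{o}nig's theorem. Each matching contains exactly a fraction $1/t$ of the tails, and of the heads, at each vertex of $H$.
Deleting the added loops does not alter $\partial$. This proves \ref{konig}.~\bbox

An {\em odd factor} is a spanning subgraph in which every degree is odd. A standard use of Euler tours shows that, in a $3j$-regular graph, it is enough to find odd factors.

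\begin{thm}\label{balance}
Let $j\ge 1$. Every $3j$-regular graph with $j-1$ disjoint odd factors has $j$ disjoint $3$-factors.
\end{thm}
\Proof
The edges not in the $j-1$ odd factors form another odd factor. Thus we may choose a partition of the edge set into odd factors $J_1,\ldots,J_j$ with
$$\sum_i\sum_v|\deg_{J_i}(v)-3|$$
minimum. Suppose that this sum is not zero. Then we may assume that $\deg_{J_1}(u)=1$ and $\deg_{J_2}(u)\ge 5$ for some vertex $u$. Let $K$ be the component of $J_1\cup J_2$ containing $u$.
All its degrees are even, and $|V(K)|$ is even since $K$ has an odd factor.

Add a loop at each vertex of $K$ whose degree in $K$ is divisible by four. Now half the degree of each vertex is odd, and so the number of edges is even.
Colour the edges with two colours, alternately along an Euler tour, and delete the added loops. At each vertex of $K$ the degrees $d_1,d_2$ in the two colours are odd and differ by at most two, and so
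$$|d_1-3|+|d_2-3|=|d_1+d_2-6|.$$
Replace $J_1,J_2$ within $K$ by the two colour classes. By the triangle inequality, the contribution of each vertex to the sum does not increase, and that of $u$ decreases, a contradiction.
This proves \ref{balance}.~\bbox

The third lemma rounds a fractional factor. If $x$ is a function on the edges and $F$ is a set of edges, $x(F)$ means $\sum_{e\in F}x(e)$.
For disjoint sets of vertices $S,T$, let $E(S,T)$ be the set of edges between them.

\begin{thm}\label{round}
Let $Z$ be a graph, let $h\ge 0$ be even, and let $x:E(Z)\to[0,1/2]$. Suppose that
\begin{itemize}
\item at each vertex, the values of $x$ on the incident edges sum to $h$, counting loops twice; and
\item $x(e)\le x(\delta_Z(Y)\setminus\{e\})$ for every $Y\subseteq V(Z)$ and every $e\in\delta_Z(Y)$.
\end{itemize}
Then $Z$ has an $h$-factor.
\end{thm}
\Proof
For disjoint $S,T\subseteq V(Z)$, let $\mathcal K$ be the set of vertex sets of the components of $Z\setminus(S\cup T)$. Since $h$ is even,
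Tutte's factor theorem~\cite{tuttefactors} says that $Z$ has an $h$-factor provided that, for all such $S,T$, the number of $K\in\mathcal K$ with $|E(K,T)|$ odd is at most
$$\gamma=h|S|-h|T|+\sum_{v\in T}\deg_{Z\setminus S}(v).$$
From the first hypothesis,
\begin{align*}
h|S|&\ge x(E(S,T))+\sum_{K\in\mathcal K}x(E(K,S)),\\
h|T|&= x(E(S,T))+2x(E(Z[T]))+\sum_{K\in\mathcal K}x(E(K,T)).
\end{align*}
The sum in the definition of $\gamma$ equals $2|E(Z[T])|+\sum_{K\in\mathcal K}|E(K,T)|$. Consequently
$$\gamma\ge\sum_{K\in\mathcal K}\Big(x(E(K,S))+\sum_{e\in E(K,T)}(1-x(e))\Big).$$
Every term is nonnegative. If $|E(K,T)|\ge 3$, the term for $K$ is at least $3/2$. If $E(K,T)=\{e\}$, then $E(K,S)=\delta_Z(K)\setminus\{e\}$, and the term for $K$ is at least one by the second hypothesis.
This proves \ref{round}.~\bbox

\noindent{\bf Proof of \ref{use}.\ \ }
Let $G$ be $r$-regular, with a $(d,k)$-frame $H$. Since $d$ divides every outdegree and indegree of $H$, \ref{konig} gives a partition of $H$ into $H_1,\ldots,H_d$ such that, for all $i$ and $v$,
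$$\deg_{H_i}(v)=\deg_H(v)/d\qquad\mbox{and}\qquad\partial_{H_i}(v)\equiv k\pmod{2k}.$$
Let $P=H_2\cup\cdots\cup H_d$, and let $Z$ be obtained from $G$ by deleting the edges in $P$.
\\
\\
(1) {\em $P$ includes $j-1$ disjoint odd factors.}
\\
\\
By \ref{konig} with $t=k$, each $H_i$ can be partitioned into $k$ parts in each of which $\partial$ is odd at every vertex. These parts are odd factors, and $(d-1)k\ge j-1$. This proves (1).
\\
\\
(2) {\em $Z$ has an $h$-factor.}
\\
\\
Define $y(e)=d$ for $e\in H_1$, and $y(e)=1$ for $e\in E(G)\setminus H$. At each vertex $v$ the values of $y$ sum to
$$d\deg_{H_1}(v)+r-\deg_H(v)=r.$$
Let $x=hy/r$. Then $x$ satisfies the first hypothesis of \ref{round}, and $x(e)\le 4d/r\le 1/2$ for every edge $e$ of $Z$.

To check the second hypothesis, let $Y\subseteq V(G)$ and $e\in\delta_Z(Y)$. It suffices to find another edge $f\in\delta_Z(Y)$ with $y(f)\ge y(e)$.
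Let $N$ be the number of edges of $H_1$ leaving $Y$ minus the number entering $Y$. Then
$$N=\sum_{v\in Y}\partial_{H_1}(v)\equiv k|Y|\pmod{2k}.$$
Since $k\ge 2$, it follows that $N\ne\pm1$, and so $\delta_Z(Y)$ does not contain exactly one edge of $H_1$. If it contains at least two, we may choose $f$ among them.
Suppose that it contains none. Then $N=0$, and so $|Y|$ is even; and $y$ equals one on all of $\delta_Z(Y)$. Hence
$$|\delta_Z(Y)|=y(\delta_Z(Y))=r|Y|-2y(E(Z[Y])),$$
which is even; so $\delta_Z(Y)$ contains an edge $f\ne e$, and $y(f)=y(e)$. Thus \ref{round} applies. This proves (2).

\bigskip

Let $F$ be an $h$-factor of $Z$. Deleting the edges of $F$ from $G$ leaves a $3j$-regular graph that includes $P$. By (1) and \ref{balance}, it has $j$ disjoint $3$-factors. This proves \ref{use}.~\bbox

\section{Multiples of three and four}

When $r$ is divisible by three or four there is no need to correct degrees, and we can orient the whole graph.
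The following can also be deduced from a theorem of Naserasr~\cite{naserasr}.

\begin{thm}\label{whole}
Let $q\ge 1$, with $2q\le r$ and $q\equiv r\pmod 2$. Then every $r$-graph $G$ has an orientation with $\partial_G(v)\equiv q\pmod{2q}$ for every vertex $v$.
\end{thm}
\Proof
We use induction on $|V(G)|$, and may assume that $G$ is non-null. Let $X$ be as in \ref{piece}, with $\lambda=r$, and let $\Pi$ be as in \ref{split}, with every edge of $\delta(X)$ red.
Orient $G_\Pi$ by the inductive hypothesis, lift this orientation, and extend it over $G[X]$ by \ref{extend}. This proves \ref{whole}.~\bbox

The first case of the next result is the theorem of Thomassen and Hasanvand mentioned in the introduction.

\begin{thm}\label{multiples}
If $r$ is divisible by three or by four, then every $r$-graph is freely factorable.
\end{thm}
\Proof
Let $G$ be an $r$-graph. By \ref{finest} it is enough to find $j$ disjoint $3$-factors, and so we may assume that $j\ge 1$.
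Suppose first that $r=3j$. By \ref{whole} with $q=j$, and \ref{konig} with $t=j$, there are $j$ disjoint odd factors, and the result follows from \ref{balance}.

Now let $r=4d$. Then $d\ge 2$, since $j\ge 1$. Orient $G$ as in \ref{whole} with $q=2d$. Every vertex has $\partial_G(v)=\pm 2d$, and so has outdegree $d$ or $3d$.
By \ref{konig}, $G$ can be partitioned into $4$-factors $H_1,\ldots,H_d$ with $\partial_{H_i}(v)=\pm2$ for all $i$ and $v$; and by \ref{konig} again, each $H_i$ is the disjoint union of two odd factors.
By Petersen's theorem, $H_1$ includes an $h$-factor $F$. Deleting the edges of $F$ leaves a $3j$-regular graph with $2(d-1)$ disjoint odd factors, and $2(d-1)\ge 4d/3-1\ge j-1$.
The result follows from \ref{balance}. This proves \ref{multiples}.~\bbox

Together, \ref{large} and \ref{multiples} prove \ref{main}.

\end{document}
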